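\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Td}{{\mathbb{T}^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\te}{{\widetilde\varepsilon}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\wh}{\widehat}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title[A short proof of a deterministic particle approximation]{A short proof of the deterministic particle approximation for a fourth-order equation}
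\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cahn--Hilliard, deterministic particle approximation, nonlocal-to-local limit, Fourier series}
\subjclass[2020]{35K65, 35G20, 35Q70, 65M75}

\begin{document}

\begin{abstract}
Elbar and Fern\'andez-Jim\'enez derived a fourth-order model of cell-cell adhesion from a nonlocal equation and from a deterministic particle system. We give a short proof of both results. We pass to the limit in the equation for each Fourier coefficient, in all the parameters at once, and control the high frequencies by one elementary inequality. No intermediate equation, nonlocal compactness theorem or Wasserstein commutator estimate is needed. The argument allows polynomial relations between the length scales, in place of an exponential one. For Gaussian mollifiers it also allows us to remove the artificial viscosity.
\end{abstract}

\maketitle

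\section{Introduction}

This note concerns the approximation by deterministic particles of the equation
\begin{equation}\label{eq:CH}\tag{CH}
\partial_t\rho+\kappa\dive(\rho\nabla\Delta\rho)+\Delta\rho^2=0
\end{equation}
on the torus $\Td=\R^d/\Zd$, where $d\ge1$ and $\kappa>0$. It was proposed as a model of cell-cell adhesion in \cite{FBC}, and its existence theory as a Wasserstein gradient flow is developed in \cite{CEFF}.

The usual way to approximate a diffusion by deterministic particles is to go through an aggregation equation with a regular, concentrating kernel, since empirical measures solve such an equation exactly. Lions and Mas-Gallic \cite{LMG} justified this for the quadratic porous medium equation; see \cite{CCP,CEW} for other nonlinearities. Amassad and Zhou \cite{AZ} obtained a rate of convergence, which was improved in dimension one in \cite{CGS}. At fourth order, Elbar and Skrzeczkowski \cite{ES} obtained the degenerate Cahn--Hilliard equation from a nonlocal one. Their nonlocal equation still contains a local diffusion, so it has no particle solutions.

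A particle approximation of \eqref{eq:CH} was found by Elbar and Fern\'andez-Jim\'enez \cite{EFJ}. Take two kernels $\omega,R$ on $\R^d$, and write $\omega_h,R_h$ for the periodisations of $h^{-d}\omega(\cdot/h)$ and $h^{-d}R(\cdot/h)$. For $\ee,\te,\alpha\in(0,1]$ and $\ee^*\in[0,1]$, set
\begin{equation}\label{eq:V}
V\coloneqq\frac{\omega_\te*\omega_\te-\omega_\ee*\omega_\te*\omega_\te}{\ee^2}-2\,\omega_\te*\omega_\te+\ee^*R_\alpha .
\end{equation}
The three terms produce the fourth-order diffusion, the backward diffusion and an artificial viscosity. The nonlocal equation of \cite{EFJ} and its free energy are
\begin{equation}\label{eq:NL}\tag{NL}
\partial_t\rho=\dive(\rho\,\nabla V*\rho),\qquad \mf[\rho]\coloneqq\frac12\int_\Td\rho\,(V*\rho)\diff x,
\end{equation}
and the associated particle system is
\begin{equation}\label{eq:particles}
\dot X^i=-\frac1N\sum_{j=1}^N\nabla V(X^i-X^j),\qquad i=1,\dots,N.
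\end{equation}

The proof in \cite{EFJ} that \eqref{eq:NL} converges to \eqref{eq:CH} has three stages. The limit $\alpha\to0$ is taken first, and gives an intermediate equation with a porous medium term. The limit $\ee\to0$ in that equation then relies on the nonlocal calculus and compactness results of \cite{ES}. Lastly, the two limits are joined by extending the Wasserstein commutator estimate of \cite{AZ}. This last stage requires $\alpha$ to be exponentially small in $\ee$. We are not aware of any other proof.

Here the three stages are replaced by one inequality between Fourier sums, Lemma~\ref{lem:key}. The point is that the viscosity only has to control a function that is already mollified at scale $\te$. For this purpose, $R_\alpha$ is as good as a Dirac mass once $\alpha\le\te$.

Several ingredients come from earlier work. The energy and entropy identities are the ones used in \cite{LMG,ES,EFJ}. The idea of absorbing the mollification error by the artificial viscosity is from \cite{EFJ}. A polynomial lower bound on $\wh R$ is used to compare two scales in \cite[Lemma~3.2]{AZ}. Step~2 in the proof of Lemma~\ref{lem:key} is a form of the classical majorant principle \cite[Chapter~7]{Mon}. The construction of solutions by characteristics and their stability go back to Dobrushin \cite{Dob}. We prove all of these in the form we need.

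\subsection{Main results}
We fix $T>0$ and begin with the assumptions on the two kernels.

\begin{defn}[Mollifying kernel]\label{def:omega}
The kernel $\omega$ is an even, nonnegative Schwartz function with $\int_{\R^d}\omega\diff y=1$ and $\int_{\R^d}y_iy_j\,\omega\diff y=2\kappa\,\delta_{ij}$.
\end{defn}

\begin{defn}[Vanishing viscosity kernel]\label{def:R}
The kernel $R$ is a probability density on $\R^d$ whose Fourier transform is real and satisfies, for some $\beta>d+2$ and $c,C>0$,
\begin{equation}\label{eq:R}
c\,(1+|\xi|)^{-2\beta}\le\wh R(\xi)\le C\,(1+|\xi|)^{-\beta},\qquad\xi\in\R^d.
\end{equation}
\end{defn}

These assumptions are in force throughout. Next we specify the notions of solution.

\begin{defn}[Weak solutions]\label{def:weak}
A weak solution of \eqref{eq:NL} with datum $\rho_0$ is a function in $L^\infty((0,T)\times\Td)$, or a narrowly continuous curve of probability measures, such that
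\[
\int_0^T\!\!\int_\Td\rho\,\partial_t\varphi+\int_\Td\rho_0\,\varphi(0)=\int_0^T\!\!\int_\Td\rho\,(\nabla V*\rho)\cdot\nabla\varphi
\]
for all $\varphi\in C_c^\infty([0,T)\times\Td)$. A weak solution of \eqref{eq:CH} with datum $\rho_0$ is a function $\rho\in L^\infty(0,T;H^1(\Td))\cap L^2(0,T;H^2(\Td))$ such that, for the same test functions,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Td\rho\,\partial_t\varphi+\int_\Td\rho_0\,\varphi(0)=\int_0^T\!\!\int_\Td(\kappa\Delta\rho+2\rho)\dive(\rho\nabla\varphi).
\end{equation}
\end{defn}

Problem \eqref{eq:NL} is well posed by Proposition~\ref{prop:wp}. We consider sequences of positive parameters with
\begin{equation}\label{eq:scaling}
\ee_k,\ \te_k,\ \ee_k^*\to0,\qquad \te_k^{\,2}/\ee_k^*\to0,\qquad\alpha_k\le\te_k,
\end{equation}
and we mark the corresponding objects with the index $k$.

\begin{thm}[Convergence of the nonlocal equation]\label{thm:main}
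Assume \eqref{eq:scaling}. Let $\rho_0\in L^\infty(\Td)$ be a probability density with $\sup_k\mf_k[\rho_0]<\infty$, and let $\rho_k$ be the weak solution of \eqref{eq:NL} with kernel $V_k$ and datum $\rho_0$. Then, along a subsequence,
\[
\sup_{t\in[0,T]}\W(\rho_k(t),\rho(t))\to0,
\]
where $\rho$ is a weak solution of \eqref{eq:CH} with datum $\rho_0$. In particular, $\rho_k\to\rho$ narrowly on $(0,T)\times\Td$.
\end{thm}

For the particles, the relevant constant is the supremum of the operator norm of the Hessian of $V$. We check in Lemma~\ref{lem:symbols} that
\begin{equation}\label{eq:lambda}
\lambda\coloneqq\|D^2V\|_{L^\infty}\le C\big(\ee^{-2}\te^{-d-2}+\te^{-d-2}+\ee^*\alpha^{-d-2}\big).
\end{equation}

\begin{thm}[Particle approximation]\label{thm:particles}
In the setting of Theorem~\ref{thm:main}, let $(X_k^i)_i$ solve \eqref{eq:particles} with $V=V_k$ and $N=N(k)$. Then $\rho_k^N\coloneqq\frac1N\sum_i\delta_{X_k^i}$ is a weak solution of \eqref{eq:NL}. If
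\begin{equation}\label{eq:initial}
e^{\lambda_kT}\,\W(\rho_k^N(0),\rho_0)\to0,
\end{equation}
then $\sup_{t\in[0,T]}\W(\rho_k^N(t),\rho(t))\to0$ along the subsequence of Theorem~\ref{thm:main}. In particular, $\rho_k^N\to\rho$ narrowly on $(0,T)\times\Td$.
\end{thm}

These statements contain Theorems~1.9 and~1.11 of \cite{EFJ}, as the next two remarks explain.

\begin{rem}[Comparison of the assumptions]
In \cite{EFJ} the parameters satisfy $\ee=o(\te^{(d+6)/2})$ and $\te=o(\ee^*)$, and $\alpha=r(\ee)$ is exponentially small. For every such rate $r$ one has $\alpha\le\ee\le\te$ eventually, so \eqref{eq:scaling} holds. Condition \eqref{eq:scaling} also allows all four parameters to be equal. The condition on the initial particles in \cite{EFJ} is \eqref{eq:initial} with $\lambda_k$ replaced by its upper bound in \eqref{eq:lambda}.

The kernels of \cite[Definition~1.2]{EFJ} satisfy Definition~\ref{def:R}. Items (i)--(iii) there say that $R$ is a probability density obeying \eqref{eq:R} for some $\beta>0$. Item (vi) says that the kernel $R^{1/2}$ with transform $\wh R^{1/2}$ has bounded second derivatives, and this forces $\beta>d+2$. Indeed, testing $-\Delta R^{1/2}$ with a Gaussian density gives
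\[
4\pi^2\int_{\R^d}|\xi|^2\wh R(\xi)^{1/2}e^{-\tau|\xi|^2}\diff\xi\le\|\Delta R^{1/2}\|_{L^\infty}\qquad\text{for all }\tau>0,
\]
so $|\xi|^2(1+|\xi|)^{-\beta}$ is integrable. We do not need items (iv) and (v).
\end{rem}

\begin{rem}[Normalisations]
The equation in \cite{EFJ} is \eqref{eq:CH} with $\kappa=1$, and two sets of constants printed there need correcting. First, \cite[Definition~1.1]{EFJ} asks for second moments $\frac2d\delta_{ij}$ and support in the unit ball, which are incompatible. We allow any support and any $\kappa>0$; the value $\kappa=1$ corresponds to the moments $2\delta_{ij}$. Second, integration by parts turns the right-hand side of \eqref{eq:weak} into
\[
-\int_0^T\!\!\int_\Td\Big[\kappa\Big(\nabla\rho\otimes\nabla\rho:D^2\varphi+\frac12|\nabla\rho|^2\Delta\varphi+\rho\nabla\rho\cdot\nabla\Delta\varphi\Big)+2\rho\nabla\rho\cdot\nabla\varphi\Big].
\]
This is the form used in \cite[Definition~1.5]{EFJ}, where the coefficients $1,\frac12,1$ required by the equation are printed as $\frac12,\frac12,\frac12$.
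\end{rem}

The simulations in \cite[Appendix~A]{EFJ} use Gaussian mollifiers and no viscosity, a case outside the theorems of that paper. A few more lines cover it as well.

\begin{thm}[Gaussian mollifiers without viscosity]\label{thm:gauss}
Let $\omega$ be Gaussian and $\ee_k^*=0$. Then Theorems~\ref{thm:main} and~\ref{thm:particles} hold with \eqref{eq:scaling} replaced by $\ee_k,\te_k\to0$.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} describes the Fourier coefficients of $V$ and outlines the argument. In Section~\ref{sec:wp} we solve \eqref{eq:NL} for fixed parameters. Section~\ref{sec:limit} contains the main inequality and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:particles} and~\ref{thm:gauss} are proved in Sections~\ref{sec:particles} and~\ref{sec:gauss}.

\subsection{Notations and functional settings}
We write $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\wh f(\xi)=\int f\,e_{-\xi}\diff x$. The integral is over $\R^d$ for $\omega$ and $R$, and over $\Td$, with $\xi\in\Zd$, for periodic functions. Thus $\omega_h$ and $R_h$ have Fourier coefficients $\wh\omega(hn)$ and $\wh R(hn)$. Sums in $n$ run over $\Zd$. A probability density satisfies $|\wh f(-\xi)|=|\wh f(\xi)|\le1$. The positive constants $c,C$ never depend on the four parameters or on the frequency cutoff $M$ used below. A constant $C_m$ may also depend on $m\in\Zd$.

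\section{Preliminaries}\label{sec:prelim}

\subsection{Transport and the Wasserstein metric}
The distance $\W$ on the set $\mP(\Td)$ of probability measures is defined by $\W^2(\mu,\nu)=\min_\gamma\int\operatorname{dist}(x,y)^2\diff\gamma$, where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. We use two textbook facts; see \cite[Sections~7.1 and~8.1]{AGS}.
\begin{enumerate}[label=(T$_\arabic*$)]
\item\label{T1} The distance $\W$ metrises narrow convergence, so $(\mP(\Td),\W)$ is compact.
\item\label{T2} Let $v\in L^\infty(0,T;W^{1,\infty}(\Td))$ have flow $X_t$. Then $(X_t)_\#\mu_0$ is a weak solution of $\partial_t\mu+\dive(\mu v)=0$ with datum $\mu_0\in\mP(\Td)$. Any weak solution that is a bounded function, or a narrowly continuous curve in $\mP(\Td)$, coincides with it.
\end{enumerate}

\subsection{The nonlocal operators in Fourier variables}
Define
\[
b(n)\coloneqq\frac{1-\wh\omega(\ee n)}{\ee^2},\qquad q(n)\coloneqq b(n)\,\wh\omega(\te n)^2,\qquad r(n)\coloneqq\ee^*\wh R(\alpha n),\qquad p\coloneqq q+r.
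\]
All four are nonnegative, and \eqref{eq:V} reads $\wh V(n)=p(n)-2\,\wh\omega(\te n)^2$.

\begin{lem}\label{lem:symbols}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item\label{s:b} $c\min\{|n|^2,\ee^{-2}\}\le b(n)\le C\min\{|n|^2,\ee^{-2}\}$.
\item\label{s:lim} For fixed $n$, $p(n)\to4\pi^2\kappa|n|^2$ and $\wh V(n)\to4\pi^2\kappa|n|^2-2$ as $\ee,\te,\ee^*\to0$.
\item\label{s:V} There is $M_0\ge1$, depending only on $\omega$, such that for $\ee\le1/M_0$
\[
\tfrac12p(n)-2\cdot\mathbf 1_{\{|n|\le M_0\}}\le\wh V(n)\le p(n).
\]
\item\label{s:C2} $\sum_n|n|^2|\wh V(n)|<\infty$, the kernel $V$ is even and of class $C^2$, and \eqref{eq:lambda} holds.
\end{enumerate}
\end{lem}

\begin{proof}
The function $1-\wh\omega(\xi)=\int(1-\cos2\pi\xi\cdot y)\,\omega(y)\diff y$ is continuous, is positive for $\xi\ne0$, and tends to $1$ at infinity. Near the origin it equals $4\pi^2\kappa|\xi|^2+O(|\xi|^4)$. This gives \ref{s:b} and \ref{s:lim}.

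For \ref{s:V}, choose $M_0\ge1$ with $cM_0^2\ge4$. If $|n|>M_0$, then $b(n)\ge4$, so $2\wh\omega(\te n)^2\le p(n)/2$. For the other $n$, use $|\wh\omega|\le1$.

For \ref{s:C2}, note that $\wh V$ is even and
\[
|\wh V(n)|\le C(\ee^{-2}+1)(1+\te|n|)^{-\beta}+C\ee^*(1+\alpha|n|)^{-\beta}.
\]
Since $\beta>d+2$, we have $\sum_n|n|^2(1+h|n|)^{-\beta}\le Ch^{-d-2}$ for $0<h\le1$. Hence the Fourier series of $V$ can be differentiated twice, and \eqref{eq:lambda} follows.
\end{proof}

\subsection{Sketch of proof}
The Fourier coefficients of a solution of \eqref{eq:NL} satisfy
\begin{equation}\label{eq:modes}
\wh\rho(t,m)=\wh\rho_0(m)-4\pi^2\int_0^t\sum_n(m\cdot n)\,\wh V(n)\,\wh\rho(s,n)\,\wh\rho(s,m-n)\diff s .
\end{equation}
By the energy estimate and the Arzel\`a--Ascoli theorem, every term of the series converges along a subsequence. So the only issue is to make the tail uniformly small. The entropy estimate bounds the time integral of
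\[
\mi[\rho]\coloneqq\sum_n|n|^2p(n)\,|\wh\rho(n)|^2 .
\]
After the Cauchy--Schwarz inequality, we are left with $\sum_{|n|>M}p(n)|\wh\rho(n-m)|^2$. Without the shift by $m$, this would be at most $M^{-2}\mi[\rho]$. The shift matters because $\wh\omega$ may vanish. However, it changes $\wh\omega(\te n)$ only by $O(\te)$, and the viscosity absorbs this error when $\te^2\ll\ee^*$.

\section{Nonlocal problem: Well-posedness for fixed parameters}\label{sec:wp}

Since $V\in C^2$, we can work along characteristics. This also gives the identities for the energy and for the entropy $\Phi[\rho]\coloneqq\int_\Td\rho\log\rho\diff x$ without any regularisation.

\begin{prop}\label{prop:wp}
For each $\rho_0\in\mP(\Td)$, problem \eqref{eq:NL} has a unique weak solution. It is $\rho(t)=(X_t)_\#\rho_0$, where
\begin{equation}\label{eq:char}
\dot X_t(x)=-\int_\Td\nabla V\big(X_t(x)-X_t(y)\big)\diff\rho_0(y),\qquad X_0(x)=x.
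\end{equation}
If $\rho_0\in L^\infty(\Td)$, then $\rho$ is bounded, satisfies \eqref{eq:modes}, and for all $t\in[0,T]$
\begin{align}
\mf[\rho(t)]+\int_0^t\!\int_\Td|\dot X_s|^2\rho_0\diff x\diff s&=\mf[\rho_0],\label{eq:energy}\\
\Phi[\rho(t)]+4\pi^2\int_0^t\sum_n|n|^2\,\wh V(n)\,|\wh\rho(s,n)|^2\diff s&=\Phi[\rho_0].\label{eq:entropy}
\end{align}
\end{prop}

\begin{proof}
\textit{Step 1. Existence and uniqueness.}
Equation \eqref{eq:char} is an ODE for $X_t-\mathrm{id}$ in the Banach space $C(\Td;\R^d)$, with a $2\lambda$-Lipschitz right-hand side. It therefore has a unique global solution. Put $\rho(t)=(X_t)_\#\rho_0$. Then $X_t$ is the flow of $v=-\nabla V*\rho$, so $\rho$ solves \eqref{eq:NL}. Conversely, by \ref{T2}, any weak solution is transported by the flow of its own velocity, and that flow then solves \eqref{eq:char}.

\textit{Step 2. The identities.}
Since $v$ and $\nabla v$ are continuous, $X_t$ is a $C^1$ diffeomorphism and
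\[
\rho(t,X_t(x))=\rho_0(x)\exp\Big(\int_0^t(\Delta V*\rho)(s,X_s(x))\diff s\Big).
\]
Hence $\rho$ is bounded. Taking logarithms and integrating against $\rho_0$ gives $\Phi[\rho(t)]=\Phi[\rho_0]+\int_0^t\int\rho\,(\Delta V*\rho)$, which is \eqref{eq:entropy}. To obtain \eqref{eq:energy}, differentiate
\[
\mf[\rho(t)]=\frac12\iint V\big(X_t(x)-X_t(y)\big)\rho_0(x)\rho_0(y)\diff x\diff y
\]
and use that $\nabla V$ is odd. Finally, $\wh\rho(t,m)=\int e_{-m}(X_t)\rho_0$ has time derivative $-2\pi i\,m\cdot\int\rho\,v\,e_{-m}$. Inserting the absolutely convergent series $v=-2\pi i\sum_nn\,\wh V(n)\wh\rho(n)e_n$ gives \eqref{eq:modes}.
\end{proof}

\section{Convergence nonlocal to local}\label{sec:limit}

\subsection{Uniform estimates}
After discarding finitely many indices, we may assume that $\ee_k\le1/M_0$. The next bounds require no other condition on the parameters.

\begin{prop}\label{prop:bounds}
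Let $\rho_0\in L^\infty(\Td)$ be a probability density with $\sup_k\mf_k[\rho_0]<\infty$. Then, for all $k$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:bounds}
\sum_np_k(n)|\wh\rho_k(t,n)|^2\le C,\qquad\W^2(\rho_k(t),\rho_k(s))\le C(t-s),\qquad\int_0^T\mi_k[\rho_k]\diff t\le C.
\end{equation}
\end{prop}

\begin{proof}
We omit the index $k$. Lemma~\ref{lem:symbols}\ref{s:V} and $|\wh\rho|\le1$ give
\[
2\mf[\rho]=\sum_n\wh V|\wh\rho|^2\ge\frac12\sum_np\,|\wh\rho|^2-C,\qquad\sum_n|n|^2\,\wh V|\wh\rho|^2\ge\frac12\mi[\rho]-C .
\]
Thus \eqref{eq:energy} yields the first bound, together with $\int_0^T\int|\dot X_\tau|^2\rho_0\le C$. The second bound follows, since
\[
\W^2(\rho(t),\rho(s))\le\int_\Td|X_t-X_s|^2\rho_0\diff x\le(t-s)\int_s^t\!\int_\Td|\dot X_\tau|^2\rho_0\diff x\diff\tau .
\]
The third follows from \eqref{eq:entropy}, because $\Phi\ge0$ by Jensen's inequality.
\end{proof}

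\subsection{The high frequencies}
The following inequality is the heart of the proof. It does not involve the equation.

\begin{lem}[Shifted tails]\label{lem:key}
Let $\ee^*>0$ and $\alpha\le\te$. For every bounded probability density $\rho$ on $\Td$, every $m\in\Zd$ and every $M\ge2|m|+1$,
\[
\sum_{|n|>M}p(n)\,|\wh\rho(n-m)|^2\le C_m\Big(\frac1{M^2}+\frac{\te^2}{\ee^*}\Big)\mi[\rho]+\ee^*(2M+1)^d .
\]
\end{lem}

\begin{proof}
We treat the two parts of $p=q+r$ separately.

\textit{Step 1. The fourth-order part.}
Let $|n|>M$ and $\ell=n-m$, so that $|\ell|\ge|n|/2>M/2$. By Lemma~\ref{lem:symbols}\ref{s:b},
\begin{equation}\label{eq:bshift}
b(n)\le Cb(\ell)\le C|\ell|^2 .
\end{equation}
Every $\xi$ on the segment from $\te\ell$ to $\te n$ satisfies $1+\alpha|\ell|\le1+\te|\ell|\le(1+|m|)(1+|\xi|)$. Since $|\nabla\wh\omega(\xi)|\le C(1+|\xi|)^{-\beta}$, the mean value theorem and the lower bound in \eqref{eq:R} give
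\[
|\wh\omega(\te n)-\wh\omega(\te\ell)|^2\le C_m\,\te^2(1+\alpha|\ell|)^{-2\beta}\le C_m\frac{\te^2}{\ee^*}\,r(\ell).
\]
Combining this with \eqref{eq:bshift}, we find
\[
q(n)\le Cq(\ell)+C_m\frac{\te^2}{\ee^*}|\ell|^2r(\ell)\le C_m\Big(\frac1{M^2}+\frac{\te^2}{\ee^*}\Big)|\ell|^2p(\ell).
\]
Multiplying by $|\wh\rho(\ell)|^2$ and summing gives the required bound for $q$.

\textit{Step 2. The viscous part.}
Because $R_\alpha$ and $\rho$ are nonnegative, the shift can only decrease the full sum:
\begin{align*}
\sum_nr(n)|\wh\rho(n-m)|^2&=\ee^*\iint R_\alpha(x-y)\,e_m(y-x)\,\rho(x)\rho(y)\diff x\diff y\\
&\le\ee^*\iint R_\alpha(x-y)\,\rho(x)\rho(y)\diff x\diff y=\sum_nr(n)|\wh\rho(n)|^2 .
\end{align*}
In the last sum, the terms with $|n|\le M$ contribute at most $\ee^*(2M+1)^d$, and the others at most $M^{-2}\mi[\rho]$.
\end{proof}

\subsection{Passage to the limit. Proof of Theorem~\ref{thm:main}}\label{sec:proof}

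\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1. Compactness and regularity.}
By \eqref{eq:bounds}, \ref{T1} and the Arzel\`a--Ascoli theorem, a subsequence of $\rho_k$ converges to some $\rho$ in $C([0,T];(\mP(\Td),\W))$. Narrow convergence on $(0,T)\times\Td$ follows by dominated convergence. Moreover, $\wh\rho_k(t,n)\to\wh\rho(t,n)$ for all $t$ and $n$. Lemma~\ref{lem:symbols}\ref{s:lim}, \eqref{eq:bounds} and Fatou's lemma then give
\[
\sup_{t\in[0,T]}\sum_n|n|^2|\wh\rho(t,n)|^2+\int_0^T\sum_n|n|^4|\wh\rho(t,n)|^2\diff t\le C .
\]
That is, $\rho\in L^\infty(0,T;H^1(\Td))\cap L^2(0,T;H^2(\Td))$.

\textit{Step 2. The tail.}
Fix $m\in\Zd$ and $M\ge2|m|+M_0$. Lemma~\ref{lem:key}, \eqref{eq:bounds} and \eqref{eq:scaling} imply
\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}\int_0^T\sum_{|n|>M}p_k(n)|\wh\rho_k(t,n-m)|^2\diff t\le\frac{C_m}{M^2}.
\end{equation}
For $|n|>M$ we have $0\le\wh V_k(n)\le p_k(n)$. Hence, by the Cauchy--Schwarz inequality,
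\[
\int_0^T\!\sum_{|n|>M}|n|\,\big|\wh V_k(n)\,\wh\rho_k(n)\,\wh\rho_k(m-n)\big|
\le\Big(\int_0^T\mi_k[\rho_k]\Big)^{\frac12}\Big(\int_0^T\!\sum_{|n|>M}p_k(n)|\wh\rho_k(n-m)|^2\Big)^{\frac12},
\]
and the upper limit of the right-hand side is at most $C_m/M$.

\textit{Step 3. The limit equation.}
Write \eqref{eq:modes} for $\rho_k$. The finitely many terms with $|n|\le M$ pass to the limit by dominated convergence. Therefore Step~2 gives
\begin{equation}\label{eq:truncated}
\Big|\wh\rho(t,m)-\wh\rho_0(m)+4\pi^2\int_0^t\sum_{|n|\le M}(m\cdot n)\big(4\pi^2\kappa|n|^2-2\big)\wh\rho(s,n)\,\wh\rho(s,m-n)\diff s\Big|\le\frac{C_m}M .
\end{equation}
By Step~1, the functions $f=\kappa\Delta\rho+2\rho$ and $g=\dive(\rho\nabla e_{-m})$ belong to $L^2((0,T)\times\Td)$. Their Fourier coefficients are
\[
\wh f(n)=-\big(4\pi^2\kappa|n|^2-2\big)\wh\rho(n),\qquad\wh g(-n)=-4\pi^2(m\cdot n)\,\wh\rho(m-n).
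\]
Letting $M\to\infty$ in \eqref{eq:truncated} and using Parseval's identity, we obtain
\[
\int_\Td\rho(t)\,e_{-m}-\int_\Td\rho_0\,e_{-m}=-\int_0^t\!\int_\Td(\kappa\Delta\rho+2\rho)\dive(\rho\nabla e_{-m}),\qquad t\in[0,T].
\]
Multiply by $\theta'(t)$, where $\theta\in C_c^\infty([0,T))$, and integrate in time. This gives \eqref{eq:weak} for $\varphi=\theta(t)e_{-m}(x)$. The spatial Fourier series of any test function converges uniformly together with all its derivatives, so \eqref{eq:weak} holds in general.
\end{proof}

\section{Stability and particle approximation. Proof of Theorem~\ref{thm:particles}}\label{sec:particles}

It remains to compare the particles with $\rho_k$, which we do by Dobrushin's coupling argument \cite{Dob}.

\begin{prop}\label{prop:stab}
Two weak solutions of \eqref{eq:NL} with data $\mu_0,\nu_0\in\mP(\Td)$ satisfy
\[
\W(\mu(t),\nu(t))\le e^{\lambda t}\,\W(\mu_0,\nu_0).
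\]
\end{prop}

\begin{proof}
Let $X_t$ and $Y_t$ be the corresponding solutions of \eqref{eq:char}, viewed as maps of $\R^d$. By choosing nearest representatives, lift an optimal coupling of $\mu_0$ and $\nu_0$ to a measure $\gamma$ on $\R^d\times\R^d$ with $\int|x-y|^2\diff\gamma=\W^2(\mu_0,\nu_0)$. Write $X=X_t(x)$, $Y=Y_t(y)$ and $Z=X-Y$, and use primes for the same quantities at $(x',y')$. Since $\nabla V$ is odd and $\lambda$-Lipschitz,
\begin{align*}
\frac{\diff}{\diff t}\int|Z|^2\diff\gamma&=-\iint(Z-Z')\cdot\big(\nabla V(X-X')-\nabla V(Y-Y')\big)\diff\gamma\diff\gamma'\\
&\le\lambda\iint|Z-Z'|^2\diff\gamma\diff\gamma'\le2\lambda\int|Z|^2\diff\gamma .
\end{align*}
We conclude by Gr\"onwall's lemma, because $\W^2(\mu(t),\nu(t))\le\int|Z|^2\diff\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
For the datum $\rho_k^N(0)$, equation \eqref{eq:char} evaluated at the atoms is the system \eqref{eq:particles}. So $\rho_k^N$ is the weak solution given by Proposition~\ref{prop:wp}. By Proposition~\ref{prop:stab},
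\[
\sup_{t\in[0,T]}\W(\rho_k^N(t),\rho(t))\le e^{\lambda_kT}\,\W(\rho_k^N(0),\rho_0)+\sup_{t\in[0,T]}\W(\rho_k(t),\rho(t)).
\]
Both terms tend to zero, by \eqref{eq:initial} and Theorem~\ref{thm:main}.
\end{proof}

\section{Removing the viscosity. Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The positivity of $\ee_k^*$ and the relations between the parameters were used only to obtain \eqref{eq:tail}. It is therefore enough to prove \eqref{eq:tail} when $p=q$ and $\wh\omega(\xi)=e^{-a|\xi|^2}$, where $a=4\pi^2\kappa$.

Let $|n|>M$ and $\ell=n-m$. If $|n|\le\te^{-2}$, then $\te^2(|\ell|^2-|n|^2)\le2|m|+|m|^2$. Hence $\wh\omega(\te n)\le C_m\wh\omega(\te\ell)$, and \eqref{eq:bshift} gives
\[
q(n)\le C_mq(\ell)\le C_mM^{-2}|\ell|^2q(\ell).
\]
If $|n|>\te^{-2}$, then $\te^2|n|^2\ge|n|$, so $q(n)\le C|n|^2e^{-2a|n|}$. Consequently,
\[
\sum_{|n|>M}p_k(n)|\wh\rho_k(n-m)|^2\le\frac{C_m}{M^2}\,\mi_k[\rho_k]+C\sum_{|n|>\te_k^{-2}}|n|^2e^{-2a|n|}.
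\]
The last sum tends to zero as $k\to\infty$, and \eqref{eq:tail} follows from \eqref{eq:bounds}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} A.~Amassad and D.~Zhou. A deterministic particle method for the porous media equation. Preprint, arXiv:2501.18745, 2025.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel, second edition, 2008.

\bibitem{CCP} J.~A. Carrillo, K.~Craig, and F.~S. Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58(2):53, 2019.

\bibitem{CEFF} J.~A. Carrillo, A.~Esposito, C.~Falc\'o, and A.~Fern\'andez-Jim\'enez. Competing effects in fourth-order aggregation--diffusion equations. \emph{Proc. Lond. Math. Soc.}, 2024. doi:10.1112/plms.12623.

\bibitem{CEW} J.~A. Carrillo, A.~Esposito, and J.~S.-H. Wu. Nonlocal approximation of nonlinear diffusion equations. \emph{Calc. Var. Partial Differential Equations}, 63(4):100, 2024.

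\bibitem{CGS} J.~A. Carrillo, P.~Gwiazda, and J.~Skrzeczkowski. A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations. Preprint, arXiv:2603.25634, 2026.

\bibitem{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.}, 13(2):115--123, 1979.

\bibitem{EFJ} C.~Elbar and A.~Fern\'andez-Jim\'enez. A deterministic particle approximation for a fourth-order equation. Preprint, arXiv:2512.11441, 2025.

\bibitem{ES} C.~Elbar and J.~Skrzeczkowski. Degenerate Cahn--Hilliard equation: from nonlocal to local. \emph{J. Differential Equations}, 364:576--611, 2023.

\bibitem{FBC} C.~Falc\'o, R.~E. Baker, and J.~A. Carrillo. A local continuum model of cell-cell adhesion. arXiv:2206.14461, 2022.

\bibitem{LMG} P.-L. Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332(4):369--376, 2001.

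\bibitem{Mon} H.~L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. CBMS Regional Conference Series in Mathematics 84. American Mathematical Society, 1994.

\end{thebibliography}

\end{document}
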